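\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\dfd}[1]{\lceil #1\rceil}
\newcommand{\tot}[1]{\lfloor #1\rfloor}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\Ds}{\Diamond^{*}}
\newcommand{\Bs}{\Box^{*}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\edge}{\rightsquigarrow}
\newcommand{\gen}{\vDash_{\mathrm{gen}}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\One}{\mathrm{One}}
\newcommand{\wf}{\mathrm{wf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
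\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{ednote}
  {\par\medskip\noindent\begingroup\small\textsc{Note.}\ \ignorespaces}
  {\par\endgroup\medskip}

\begin{document}

\title{Completeness and incompleteness of matching $\mu$-logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Matching $\mu$-logic is matching logic with least fixpoints. Its valid patterns
are not recursively enumerable, so its proof system misses some of them. We
identify what is missing and where nothing is. Without definedness, the system
of Chen and Ro\c{s}u is incomplete even for general (Henkin) models. We add one
axiom scheme and prove \emph{global completeness} for general models, for
arbitrary theories over any countable one-sorted signature. Definedness is
\emph{not} conservative over either system, in contrast with the fixpoint-free
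case. For the \emph{standard} semantics, we prove that the unchanged system is
complete for every finite theory, with definedness and without free set
variables, of one unary function and any number of unary predicates.
Quantifiers and fixpoints may be nested at will. A dichotomy follows. The
system is complete for a theory of function symbols exactly when there is at
most one nonconstant symbol and it is unary, and for a theory of free
constructors exactly when all arities are at most one. In the remaining cases
no effective calculus is complete. Finally, one symbol of positive arity and
one fixpoint whose variable occurs once already make validity non-arithmetical.
This answers the questions of Chen and Ro\c{s}u on the aconjunctive fragment,
the minimal arity and the applicative case.
\end{abstract}

\maketitle

%% ================================================================
\section{Introduction}\label{sec:intro}

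A programming language is specified in matching logic by a theory $\Gamma$, and
much of that theory is written with least fixpoints. A datatype is the least
set closed under its constructors, reachability is a least fixpoint, and
induction is the Knaster--Tarski rule. The logic in use is therefore matching
$\mu$-logic \cite{CR19}. What one needs to know about its proof system $\HH$ is
which global consequences of $\Gamma$ it derives.

Chen and Ro\c{s}u \cite{CR26} recently answered this question in the absence of
fixpoints. With one sort, the system is globally complete even when the
language is \emph{basic}, that is, has no definedness symbol. It follows that
definedness is conservative. With fixpoints, they showed that basic validity is
not recursively enumerable. That theorem excludes one description of
derivability and leaves the need for another. Two have been proposed. The
first, from the closing section of \cite{CR19}, passes to \emph{general} models
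in the sense of Henkin \cite{Henkin}, where a fixpoint is least only among the
admissible sets. The second keeps the standard models and allows only
aconjunctive fixpoints \cite[Rem.~29 and Open Problem~5]{CR26}. We settle both
proposals. We also develop a third, which keeps the standard models and the
whole language, and places a condition on the theory.

The first proposal fails for the basic system as it stands. Write $\Ds$ for
reachability along the arguments of a symbol, and $\Bs$ for its dual. The
pattern
\[
  \Ds(x\wedge X)\to\Bs(x\to X)
\]
holds simply because $x$ names one point, but $\HH$ cannot derive it
(Theorem~\ref{thm:missing}). This gap has nothing to do with arithmetic, and it
is the only gap with respect to general models. Let $\HH^+$ be $\HH$ with this
pattern added as a scheme. Our first main result is that, for arbitrary
$\Gamma$ and $\varphi$,
\[
  \Gamma\vdash^+\varphi
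  \iff \varphi\text{ holds in every general model of }\Gamma
  \qquad\text{(Theorem~\ref{thm:henkin}).}
\]
Definedness derives the new scheme, so with definedness $\HH$ itself has this
property. One might expect conservativity of definedness to follow, as it does
in \cite{CR26}. It does not. Definedness makes more sets available for
induction, and it yields basic theorems that $\HH^+$ lacks
(Theorem~\ref{thm:noncons}).

The second proposal fails outright. Over any signature with a symbol of
positive arity, true arithmetic reduces to the validity of basic patterns that
contain one fixpoint, whose variable occurs once (Theorem~\ref{thm:acon}).

The third proposal succeeds. Our second main result is that no pattern
separates the general models of one partial unary function from the standard
ones (Theorem~\ref{thm:faithful}). Hence
\[
  \Theta\vdash\varphi\iff\Theta\vDash\varphi
  \qquad\text{(Corollary~\ref{cor:standard})}
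\]
in the standard semantics, for every pattern $\varphi$ and every
\emph{tree-like} theory $\Theta$. Tree-like theories include those of the
natural numbers with successor, of words, of pushdown systems, and of finite or
infinite trees of arbitrary branching. For theories of function symbols and of
free constructors, the result is best possible (Theorem~\ref{thm:dichotomy}).
Semantic consequences of constructor theories are in general not guaranteed to
be derivable, as Lucanu points out \cite{Lucanu}. The dichotomy says exactly
when all of them are.

The closest earlier work is that of Gheerbrant and ten Cate \cite{GtC}. They
prove Henkin completeness for first-order logic with monadic least fixpoints,
which corresponds to our case with definedness. Building on Doets \cite{Doets},
they then obtain standard completeness on \emph{finite} sibling-ordered trees.
Their argument uses an induction scheme that runs from the leaves upward. We
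have no such scheme, since our models may have infinite branches, infinite
branching, cycles and no root. Das and Riba \cite{DR} axiomatize monadic
second-order logic on the full infinite tree by means of an additional
determinacy scheme. We have no set quantifiers, and add no axiom. Decidability
of the monadic theory of one unary function on countable structures is due to
Rabin \cite{Rabin}. Our concern is that the existing rules of $\HH$ suffice.

Section~\ref{sec:system} fixes the system. Sections~\ref{sec:missing}
and~\ref{sec:henkin} exhibit the missing axiom and prove completeness for
general models. Section~\ref{sec:noncons} treats conservativity.
Section~\ref{sec:standard} proves completeness for standard models,
Section~\ref{sec:acon} treats aconjunctive fixpoints, and
Section~\ref{sec:boundary} derives the dichotomy.

%% ================================================================
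\section{The system}\label{sec:system}

\subsection*{Syntax}
There is one sort and a countable set $\Sigma$ of symbols, each of finite
arity. There are countably many element variables $x,y,\ldots$ and set
variables $X,Y,\ldots$. Patterns are
\[
  \varphi::=x\mid X\mid\sigma(\varphi_1,\ldots,\varphi_n)\mid
  \varphi_1\to\varphi_2\mid\bot\mid\exists x.\,\varphi\mid\mu X.\,\varphi ,
\]
where $X$ occurs only positively in the body of $\mu X.\,\varphi$. The other
connectives and $\forall$ are the usual abbreviations. We identify patterns
that differ in the names of bound variables, and substitution avoids capture.

A \emph{coordinate} is a pair $e=(\sigma,i)$, where $i$ is an argument position
of $\sigma$. Put $\dm e\psi:=\sigma(\top,\ldots,\psi,\ldots,\top)$, with $\psi$
in position $i$. For a finite set $F$ of coordinates, put
\[
  \Diamond_F\psi:=\bigvee_{e\in F}\dm e\psi,\qquad
  \Ds_F\psi:=\mu Z.\,(\psi\vee\Diamond_F Z),\qquad
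  \Bs_F\psi:=\neg\Ds_F\neg\psi ,
\]
with $Z$ fresh.

\subsection*{Models and denotations}
A model is a nonempty set $M$ with a map $\sigma_M:M^n\to\mathcal P(M)$ for
each $n$-ary $\sigma$. It acts on sets by
$\sigma_M(A_1,\ldots,A_n):=\bigcup\{\sigma_M(\bar a)\mid a_i\in A_i\}$.

\begin{definition}[general models]\label{def:general}
Let $M$ be a model and $\A\subseteq\mathcal P(M)$ a family containing
$\varnothing$, whose members are called \emph{admissible}. A valuation sends
element variables into $M$ and set variables into $\A$. The pair $(M,\A)$ is a
\emph{general model} if every pattern has a denotation
$\den\varphi_\rho\in\A$ under every valuation $\rho$, where
\begin{gather*}
  \den x_\rho=\{\rho(x)\},\qquad \den X_\rho=\rho(X),\qquad
  \den\bot_\rho=\varnothing,\qquad
  \den{\sigma(\bar\varphi)}_\rho
   =\sigma_M(\den{\varphi_1}_\rho,\ldots,\den{\varphi_n}_\rho),\\
  \den{\varphi\to\psi}_\rho=(M\setminus\den\varphi_\rho)\cup\den\psi_\rho,
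  \qquad
  \den{\exists x.\,\varphi}_\rho=\textstyle\bigcup_{a\in M}\den\varphi_{\rho[a/x]},\\
  \den{\mu X.\,\varphi}_\rho=\text{the least }A\in\A\text{ such that }
  \den\varphi_{\rho[A/X]}\subseteq A .
\end{gather*}
The model is \emph{standard} if $\A=\mathcal P(M)$.
\end{definition}

The usual inductions show that denotations are unique, depend only on free
variables, commute with substitution, and are monotone in positive variables.
In particular $\mu X.\,\varphi$ denotes a fixpoint. We apply pattern operations
directly to admissible sets, as in $\Ds_F A$. Note that
$\Ds_F\varnothing=\varnothing$.

A pattern is \emph{total} in a general model if it denotes $M$ under every
valuation. We write $\Gamma\gen\varphi$ if $\varphi$ is total in every general
model in which all members of $\Gamma$ are total. We write
$\Gamma\vDash\varphi$ for the same relation over standard models.

\emph{Definedness} is a unary symbol $\dfd\cdot$ together with the axiom
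$\dfd x$. Under this axiom, $\dfd A=M$ for $A\ne\varnothing$ and
$\dfd\varnothing=\varnothing$. We put $\tot\varphi:=\neg\dfd{\neg\varphi}$.

\subsection*{Proof system}
The system $\HH$ of \cite{CR19} has the following axioms and rules. An
\emph{application context} is a nest of symbols around one hole, and its
\emph{depth} is the number of symbols above the hole.
\begin{enumerate}[leftmargin=2.6em,itemsep=.1em]
\item Propositional tautologies and modus ponens.
\item $\varphi[y/x]\to\exists x.\,\varphi$. From $\varphi\to\psi$ infer
  $(\exists x.\,\varphi)\to\psi$, if $x$ is not free in $\psi$.
\item \emph{Propagation.} In each argument position,
  $\sigma(..\bot..)\to\bot$,
  $\sigma(..\varphi\vee\psi..)\to\sigma(..\varphi..)\vee\sigma(..\psi..)$, and
  $\sigma(..\exists x.\,\varphi..)\to\exists x.\,\sigma(..\varphi..)$ if $x$ is
  not free in the other arguments.
\item \emph{Framing.} From $\varphi\to\psi$ infer
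  $\sigma(..\varphi..)\to\sigma(..\psi..)$.
\item \emph{Existence.} $\exists x.\,x$.
\item \emph{Singleton.} $C_1[x\wedge\varphi]\to\neg C_2[x\wedge\neg\varphi]$,
  for application contexts $C_1,C_2$.
\item \emph{Substitution.} From $\varphi$ infer $\varphi[\psi/X]$.
\item \emph{Pre-fixpoint.} $\varphi[\mu X.\,\varphi/X]\to\mu X.\,\varphi$.
\item \emph{Knaster--Tarski.} From $\varphi[\psi/X]\to\psi$ infer
  $(\mu X.\,\varphi)\to\psi$.
\end{enumerate}
We write $\Gamma\vdash\varphi$ for derivability from hypotheses $\Gamma$. All
rules may be applied to lines that depend on hypotheses.

\begin{definition}\label{def:far}
The system $\HH^+$, with derivability relation $\vdash^+$, adds the scheme
\begin{equation}\tag{Far}
  \Ds_F(x\wedge\varphi)\to\Bs_F(x\to\varphi).
\end{equation}
\end{definition}

Both systems are sound for general models. For $\HH$, the standard verification
applies, since every pattern that is substituted or used as an invariant
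denotes an admissible set. For (Far), one of $x\wedge\varphi$ and
$x\wedge\neg\varphi$ denotes $\varnothing$, and $\Ds_F\varnothing=\varnothing$.
If there are only finitely many coordinates, as in applicative matching logic,
the scheme follows from the one instance in which $F$ contains all of them and
$\varphi$ is a set variable.

%% ================================================================
\section{The missing axiom}\label{sec:missing}

In this section, and again in Sections~\ref{sec:noncons} and~\ref{sec:acon}, we
fix a symbol $\sigma$ of positive arity. We write $\Diamond,\Ds,\Bs$ for the
operators of $F=\{(\sigma,1)\}$, and $\Box:=\neg\Diamond\neg$. In any model,
let $u\edge v$ mean $u\in\Diamond\{v\}$. Then $\Diamond A$ is the set of points
with an edge into $A$. Conversely, every nonempty directed graph arises from a
model. Put $\sigma_M(\bar a):=\{u\mid u\edge a_i\text{ for all }i\}$ and let
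the other symbols be empty. We call this the \emph{model of the graph}.

\begin{theorem}\label{thm:missing}
The pattern $\delta:=\Ds(x\wedge X)\to\Bs(x\to X)$ is total in every general
model, and $\nvdash\delta$.
\end{theorem}

\begin{proof}
It is an instance of (Far), hence total. Suppose it had a derivation in $\HH$.
Let $n$ bound the depths of the contexts in the Singleton instances of that
derivation. Take the model of the graph on $\mathbb Z$ with edges $k\edge k+1$
for $k\ge0$ and $k\edge k-1$ for $k\le0$. Call a set a \emph{pseudo-point} if
it is a singleton or is $P:=\{-n-1,\,n+1\}$. Alter the standard semantics by
letting element variables denote pseudo-points and letting $\exists$ range over
all pseudo-points.

Existence remains total, because the pseudo-points cover $\mathbb Z$. Apart
from Singleton, the soundness of the other axioms and rules does not depend on
which sets the element variables range over. Suppose that
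$C_1[x\wedge\varphi]$ and $C_2[x\wedge\neg\varphi]$ both hold at $u$, with
contexts of depth at most $n$. Then two distinct elements of the value of $x$
are reachable from $u$ in at most $n$ steps. No $u$ has this property for $P$.
So every line of the derivation is total in the altered semantics. But $\delta$
fails at $0$ when $x$ denotes $P$ and $X$ denotes $\{n+1\}$.
\end{proof}

\begin{ednote}
The scheme (Far) is the familiar naming axiom of hybrid logic, written for the
reachability modality. In combinatory dynamic logic \cite{PT} it is available
through the universal program. Singleton gives all of its approximations of
bounded depth. The theorem shows that Knaster--Tarski cannot pass from these to
the limit.
\end{ednote}

%% ================================================================
\section{Global completeness for general models}\label{sec:henkin}

\begin{theorem}[global completeness]\label{thm:henkin}
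For every set $\Gamma$ of patterns and every pattern $\varphi$,
\[
  \Gamma\vdash^+\varphi\iff\Gamma\gen\varphi .
\]
\end{theorem}

\subsection*{Idea of the proof}
We take one maximal consistent set $w$ and let the points be the element
variables that $w$ declares reachable. Reachability is read from the fixpoint
$\Ds_F$, so it includes points that no finite path reaches. The scheme (Far)
makes the description of each such point unambiguous. Knaster--Tarski is a
global rule, so we need a version of it that can be used at $w$. Finally, $w$
may assert that unreachable points exist. These are supplied by a second copy
of the reachable part.

Witnessed maximal consistent sets are used as in \cite{BT}. The second copy is
the double cover of \cite[\S4]{CR26}, where its behaviour under fixpoints was
left unexamined.

Fix $\Gamma$. In this section, \emph{derivable} means derivable from $\Gamma$
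in $\HH^+$. Derivability is closed under simultaneous substitution of variables
for element variables and of patterns for set variables.

\begin{lemma}[reachability]\label{lem:reach}
If $\psi\to\chi$ is derivable, so is $\Ds_F\psi\to\Ds_F\chi$. The following are
derivable, for $F\subseteq G$:
\begin{gather*}
  \psi\vee\Diamond_F\Ds_F\psi\to\Ds_F\psi,\qquad \neg\Ds_F\bot,\qquad
  \Ds_F(\psi\vee\chi)\to\Ds_F\psi\vee\Ds_F\chi,\\
  \Ds_F\psi\to\Ds_G\psi,\qquad \Ds_F\Ds_F\psi\to\Ds_F\psi,\qquad
  \Ds_F\exists y.\,\psi\to\exists y.\,\Ds_F\psi,\\
  \Bs_F\psi\wedge\Ds_F\chi\to\Ds_F(\psi\wedge\chi).
\end{gather*}
\end{lemma}

\begin{proof}
The first displayed pattern is Pre-fixpoint. By Knaster--Tarski, to derive
$\Ds_F\alpha\to\beta$ it suffices to derive $\alpha\to\beta$ and
$\Diamond_F\beta\to\beta$. This proves the rule and the next five patterns,
using Framing, Propagation and the first pattern. The last one follows from
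$\chi\to(\psi\wedge\chi)\vee\neg\psi$ by the rule and distribution over $\vee$.
\end{proof}

\begin{lemma}[localization]\label{lem:local}
Let $F$ contain the coordinates of all symbols in $\psi$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Let $\pi$ have the form $\Bs_F\gamma$. If every
  $\pi\to(\alpha_j\leftrightarrow\beta_j)$ is derivable, then so is
  $\pi\to(\psi[\bar\alpha/\bar X]\leftrightarrow\psi[\bar\beta/\bar X])$.
\item If $X$ is positive in $\psi$, then
  $\Bs_F(\psi[\chi/X]\to\chi)\to((\mu X.\,\psi)\to\chi)$ is derivable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $\psi$, for all lists $\bar X,\bar\alpha,\bar\beta$.
Bound variables are chosen fresh for $\pi,\bar\alpha,\bar\beta$. Variables,
constants, $\bot$, implication and $\exists$ are immediate.

For a symbol, replace the arguments one at a time. Suppose
$\pi\to(\eta\to\eta')$ is derivable, and let $e\in F$ be the coordinate
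concerned. Framing and Propagation give
$\sigma(..\eta..)\to\sigma(..\eta'..)\vee\dm e\neg\pi$. By
Lemma~\ref{lem:reach}, $\dm e\neg\pi\to\neg\pi$ is derivable. So
$\pi\to(\sigma(..\eta..)\to\sigma(..\eta'..))$ is derivable.

For $\psi=\mu Y.\,\eta$, put $m:=\psi[\bar\beta/\bar X]$. The pattern
$\pi\to((\pi\to m)\leftrightarrow m)$ is a tautology. The induction hypothesis
for $\eta$, with the additional variable $Y$, gives
\[
  \pi\to\bigl(\eta[\bar\alpha/\bar X,(\pi\to m)/Y]
     \leftrightarrow\eta[\bar\beta/\bar X,m/Y]\bigr).
\]
By Pre-fixpoint, the right side of the equivalence implies $m$. Hence
$\eta[\bar\alpha/\bar X,(\pi\to m)/Y]\to(\pi\to m)$ is derivable, and
Knaster--Tarski gives $\psi[\bar\alpha/\bar X]\to(\pi\to m)$. The converse is
symmetric.

(ii) Let $\pi:=\Bs_F(\psi[\chi/X]\to\chi)$. By (i), $\pi$ implies
$\psi[(\pi\to\chi)/X]\leftrightarrow\psi[\chi/X]$. It also implies
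$\psi[\chi/X]\to\chi$. So $\psi[(\pi\to\chi)/X]\to(\pi\to\chi)$ is derivable.
Apply Knaster--Tarski.
\end{proof}

\subsection*{The reachable part}
A set of patterns is \emph{consistent} if no finite conjunction of its members
has a derivable negation. It is \emph{witnessed} if, whenever it contains
$\exists y.\,\psi$, it contains $\psi[z/y]$ for some variable $z$. Suppose
$\Gamma\nvdash^+\varphi$. The usual enumeration gives a witnessed maximal
consistent set $w$ containing $\neg\varphi$. Each stage is finite, so a fresh
witness is always available, and adding it preserves consistency by the
$\exists$-rule.

Call $x$ \emph{visible} if $\Ds_F x\in w$ for some $F$. For visible $x$, put
\[
  w_x:=\{\psi\mid\Ds_F(x\wedge\psi)\in w\text{ for some }F\}.
\]
Let $C:=\{w_x\mid x\text{ visible}\}$ and $|\psi|:=\{v\in C\mid\psi\in v\}$.

\begin{lemma}\label{lem:core}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
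\item Every member of $C$ is maximal consistent and witnessed, and $w\in C$.
\item $|y|=\{w_y\}$ if $y$ is visible, and $|y|=\varnothing$ otherwise.
\item If $|\psi|=C$, then $|\Bs_F\psi|=C$ for every $F$.
\item If $|\alpha_j|=|\beta_j|$ for all $j$, then
  $|\psi[\bar\alpha/\bar X]|=|\psi[\bar\beta/\bar X]|$.
\item The equation $\sigma_C(w_{y_1},\ldots,w_{y_n}):=|\sigma(y_1,\ldots,y_n)|$
  defines a model on $C$, and
  $|\sigma(\bar\psi)|=\sigma_C(|\psi_1|,\ldots,|\psi_n|)$.
\item $|\mu X.\,\psi|$ is the least set of the form $|\chi|$ such that
  $|\psi[\chi/X]|\subseteq|\chi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:reach} throughout. In particular, two sets $F$ can always
be replaced by their union.

(i) The set $w_x$ is closed under derivable implications, contains $\top$ and
omits $\bot$. It contains $\psi$ or $\neg\psi$, because $\Ds_F$ distributes
over $\vee$. If $\Ds_F(x\wedge\psi)$ and $\Ds_F(x\wedge\chi)$ lie in $w$, then
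(Far) gives $\Bs_F(x\to\psi)\in w$, whence
$\Ds_F(x\wedge\psi\wedge\chi)\in w$. So $w_x$ is closed under conjunction, and
it is maximal consistent. If $\Ds_F(x\wedge\exists y.\,\psi)\in w$, with
$y\ne x$, then $\exists y.\,\Ds_F(x\wedge\psi)\in w$, and a witness in $w$ is a
witness in $w_x$. By Existence, some variable $x$ lies in $w$. This $x$ is
visible and $w\subseteq w_x$, so $w=w_x$.

(ii) A visible $y$ lies in $w_y$. If $y\in w_x$, then $y$ is visible. Moreover,
$\psi\in w_x$ gives $y\wedge\psi\in w_x$ and hence $\psi\in w_y$. So $w_x=w_y$
by maximality.

(iii) Otherwise $\Ds_F\neg\psi\in w_x$ for some $x$, so $\Ds_G\neg\psi\in w$
for some $G$. Existence gives $\exists y.\,\Ds_G(y\wedge\neg\psi)\in w$, with
$y$ fresh. A witness $z$ is visible and has $\neg\psi\in w_z$, a contradiction.

(iv) By (iii), $\Bs_F\bigwedge_j(\alpha_j\leftrightarrow\beta_j)$ lies in every
member of $C$. Apply Lemma~\ref{lem:local}(i), with $F$ large enough.

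(v) The definition is unambiguous by (ii) and (iv). If $w_{y_i}\in|\psi_i|$ for
all $i$, then $|y_i|=|y_i\wedge\psi_i|$. By (iv) and Framing,
$|\sigma(\bar y)|\subseteq|\sigma(\bar\psi)|$. Conversely, let
$v\in|\sigma(\bar\psi)|$. Existence, Propagation and witnessing give variables
$z_i$ with $v\in|\sigma(z_1\wedge\psi_1,\ldots,z_n\wedge\psi_n)|$. No
$|z_i\wedge\psi_i|$ is empty, since (iv) would then allow us to replace that
argument by $\bot$. So each $z_i$ is visible, $w_{z_i}\in|\psi_i|$, and
$v\in|\sigma(\bar z)|$.

(vi) Pre-fixpoint shows that $\chi=\mu X.\,\psi$ satisfies the inclusion. For
any $\chi$ that satisfies it, (iii) and Lemma~\ref{lem:local}(ii) give
$|\mu X.\,\psi|\subseteq|\chi|$.
\end{proof}

\subsection*{The cover}
\begin{proof}[Proof of Theorem~\ref{thm:henkin}]
Soundness was noted above. Suppose $\Gamma\nvdash^+\varphi$, and take $w$ and
$C$ as before. Let $I:=\{0\}$ if every variable is visible, and $I:=\{0,1\}$
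otherwise. Put $N:=C\times I$. A symbol of positive arity acts as $\sigma_C$
within each sheet $C\times\{i\}$, and is empty on tuples that meet both sheets.
A constant $\sigma$ denotes $|\sigma|\times I$. For $A\subseteq N$, write
$A^i:=\{v\mid(v,i)\in A\}$. Call $A$ admissible if every $A^i$ has the form
$|\chi|$.

By Lemma~\ref{lem:core}(ii) and the choice of $I$, for each $i\in I$,
\begin{equation}\label{eq:points}
  \{\,\{a\}^i\mid a\in N\,\}=\{\,|z|\mid z\text{ an element variable}\,\}.
\end{equation}
Let $\theta$ be a substitution that sends element variables to element
variables and set variables to patterns. Say that $\theta$ \emph{represents}
the valuation $\rho$ on sheet $i$ if $|\theta(x)|=\{\rho(x)\}^i$ and
$|\theta(X)|=\rho(X)^i$ for all variables. Such a $\theta$ exists by
\eqref{eq:points}. Define $\den\psi_\rho$ by
\[
  (\den\psi_\rho)^i:=|\psi\theta|,
  \qquad\text{where $\theta$ represents $\rho$ on sheet $i$.}
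\]
This does not depend on $\theta$. To see it, replace the free variables of
$\psi$ by distinct fresh set variables and apply Lemma~\ref{lem:core}(iv).

We check Definition~\ref{def:general}. The clauses for variables, $\bot$ and
implication hold by construction and Lemma~\ref{lem:core}(i). The clause for
symbols is Lemma~\ref{lem:core}(v). Since the members of $C$ are witnessed,
$|(\exists y.\,\psi)\theta|$ is the union over all $z$ of the sets
$|\psi\theta'|$, where $\theta'$ is $\theta$ modified to send $y$ to $z$. With
\eqref{eq:points}, this gives the clause for $\exists$. Sheet $i$ of
$\den\psi_{\rho[A/X]}$ depends on $A$ only through $A^i$. So least admissible
pre-fixpoints are computed one sheet at a time, and Lemma~\ref{lem:core}(vi)
gives the clause for $\mu$.

For $\gamma\in\Gamma$, every $\gamma\theta$ is derivable, so $\gamma$ is total
in $N$. By \eqref{eq:points}, some valuation $\rho$ is represented on sheet $0$
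by the identity substitution. Then $(w,0)\notin\den\varphi_\rho$.
\end{proof}

\begin{corollary}\label{cor:def}
If $\Gamma$ contains $\dfd x$, then $\Gamma\vdash\varphi$ iff
$\Gamma\gen\varphi$.
\end{corollary}

\begin{proof}
It suffices to derive (Far) in $\HH$. For a fresh constant $d$, the patterns
$d\to\dfd d$ and $\dm e\dfd d\to\dfd d$ are fixpoint-free consequences of
$\dfd x$. They are derivable from it by \cite[Cor.~15]{CR26}. Replace $d$ by a
set variable throughout the derivations and apply Substitution.
Knaster--Tarski now gives $\Ds_F\psi\to\dfd\psi$ for every $\psi$. Combining
this with the Singleton instance
$\dfd{x\wedge\varphi}\to\neg\dfd{x\wedge\neg\varphi}$ gives (Far).
\end{proof}

%% ================================================================
\section{Definedness is not conservative}\label{sec:noncons}

Theorem~\ref{thm:missing} and Corollary~\ref{cor:def} already show that
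definedness is not conservative over $\HH$. Adding (Far) does not repair this.
Put $\wf:=\mu X.\,\Box X$, and
\begin{align*}
  \mathrm{Prog}&:=\forall x.\,\Bigl(\bigl(\Ds x\wedge
     \forall y.\,(\Ds(x\wedge\Diamond y)\to\Diamond y)\bigr)\to\Diamond x\Bigr),\\
  \kappa&:=\mathrm{Prog}\to\forall x.\,\bigl(\Ds(x\wedge\wf)\to\Diamond x\bigr).
\end{align*}
Say that $v$ is reachable from $w$ if $w\in\Ds\{v\}$. At a point $w$, the
pattern $\mathrm{Prog}$ says that a reachable point is a successor of $w$
whenever all of its successors are. So $\kappa$ is an instance of well-founded
induction, for the property of being a successor of $w$.

\begin{theorem}\label{thm:noncons}
The pattern $\kappa$ is basic, $\{\dfd x\}\vdash\kappa$, and
$\nvdash^+\kappa$.
\end{theorem}

\begin{proof}
Take a general model of $\dfd x$ and a point $w$ satisfying $\mathrm{Prog}$.
Let $A$ consist of the successors of $w$ and the points not reachable from $w$.
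It is admissible, being the denotation of
$\exists x.\,(x\wedge\dfd{z\wedge(\Ds x\to\Diamond x)})$ when $z$ names $w$.
Let $v\in\Box A$ be reachable from $w$. If $v\edge v'$, then
$\Ds\{v\}\subseteq\Ds\{v'\}$, so $v'$ is reachable, and $w\edge v'$ because
$v'\in A$. Now $\mathrm{Prog}$ gives $w\edge v$. Hence $\Box A\subseteq A$, so
$\wf$ denotes a subset of $A$, and $\kappa$ holds at $w$.
Corollary~\ref{cor:def} gives $\{\dfd x\}\vdash\kappa$.

For the second claim, we build a general model in which $\kappa$ fails. Start
with the standard model of the graph on $\mathbb N\cup\{m,w\}$ whose edges are
$n+1\edge n$ and $m\edge n$ for $n\in\mathbb N$. Let $(M,\A)$ be a nonprincipal
ultrapower of it, with $\A$ the family of internal sets. By \L o\'s's theorem,
this is a general model in which $\wf$ is total. Its carrier is
$\mathbb N^*\cup\{m,w\}$, and $w$ is isolated. Now add edges from $w$ to $w$,
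to $m$, and to each \emph{standard} number. Let $M'$ be the model of the new
graph.

Write $A\sim B$ if $A\setminus\{w\}=B\setminus\{w\}$. The family $\A$ is closed
under $\sim$. Write $\rho\sim\rho'$ if the valuations agree on element
variables and agree up to $\sim$ on set variables. We claim that every $\psi$
has a denotation $\den\psi'_{\rho'}$ in $(M',\A)$, and that
$\den\psi'_{\rho'}\sim\den\psi_\rho$ whenever $\rho\sim\rho'$.

The proof is by induction on $\psi$. The symbol case holds because points other
than $w$ have the same edges in both graphs, and none of these edges leads to
$w$. The other cases without $\mu$ are immediate. For $\mu X.\,\psi$, let $f$
and $f'$ be the old and new operators on $\A$. By the induction hypothesis,
$f'(A)\sim f(B)$ whenever $A\sim B$. Let $L$ be the least admissible
pre-fixpoint of $f$. If $f'(A)\subseteq A$, then $A\cup\{w\}$ is a pre-fixpoint
of $f$, so $L\setminus\{w\}\subseteq A$. Also, $L\cup\{w\}$ is a pre-fixpoint
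of $f'$. Hence $f'$ has a least admissible pre-fixpoint, which is
$L\setminus\{w\}$ or $L\cup\{w\}$. This proves the claim.

Thus $(M',\A)$ is a general model, and $\wf$ contains $\mathbb N^*$ there.
Every point is reachable from $w$ in at most two steps. The only points that
are not successors of $w$ are the nonstandard numbers, and each of these has an
edge to another one. So $\mathrm{Prog}$ holds at $w$. The conclusion of
$\kappa$ fails at $w$ for every nonstandard $x$. By soundness,
$\nvdash^+\kappa$.
\end{proof}

The reason for the failure is visible in the model. A basic pattern at $v$
cannot tell which points have an edge \emph{to} $v$. The successors of $w$
therefore need not form an admissible set, although $w$ can quantify over them.

%% ================================================================
\section{Completeness for standard models}\label{sec:standard}

All theories in this section contain $\dfd x$. A pattern can then test whether
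a named point belongs to a set. Consequently, first-order statements about
points, symbols and admissible parameters are expressed by patterns. So is the
least admissible set closed under a positive condition of this kind, and the
two constructions may be nested. In particular, the points satisfying such a
statement form an admissible set, to which induction applies. We use this
without comment.

We also use \emph{interpretations}. Let $K$ be a nonempty admissible set in a
general model. Suppose that new symbols $\tau$ are defined on $K$ by patterns
$d_\tau(\bar y)$, possibly with parameters. Translate a pattern in the new
symbols by relativizing it to $K$ and replacing $\tau(\bar\psi)$ with
$\exists\bar y.\,(d_\tau(\bar y)\wedge\bigwedge_i\dfd{y_i\wedge\psi_i})$. This
preserves positivity. By induction on patterns, $K$ with its admissible subsets
is a general model for the new symbols, in which each pattern denotes what its
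translation denotes in the original model.

Let $p$ be a unary symbol, and let
\[
  \Par:=\{\,\dfd x,\ \exists y.\,\tot{p(x)\to y}\,\}.
\]
This theory says that $p$ is a partial function. Its signature may also contain
constants. A general model is \emph{faithful} to a class $\K$ of standard
models if every pattern that is total in all members of $\K$ is total in it.

\begin{theorem}\label{thm:faithful}
Every general model of $\Par$ is faithful to the class of standard models of
$\Par$.
\end{theorem}

In the proof we regard constants as set variables with fixed admissible values.
The values of free set variables are called \emph{labels}.

\subsection*{Idea of the proof}
Every pattern translates into monadic second-order logic (MSO). A general model
has too few sets for MSO to behave as expected in it. On a tree, however, each
MSO formula is equivalent to a formula of the graded $\mu$-calculus, and that
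formula can be evaluated in a general model. Completeness of the graded
$\mu$-calculus makes this substitute for truth respect all standard laws. We
show that it also commutes with first-order quantifiers. This forces its
fixpoints to be those of the general model. We then pass from trees to
connected models, and from those to arbitrary ones.

The use of types to compare general and standard models follows
\cite{Doets,GtC}. Das and Riba \cite{DR} likewise import the completeness
theorem of a simpler logic, in their case MSO on $\omega$-words.

\subsection*{The three inputs}
MSO formulas have the atoms $x=y$, $x\in X$ and $p(x)=y$. A \emph{tree} is a
standard model of $\Par$ with a \emph{root} $\varepsilon$, at which $p$ is
undefined and which every point reaches by iterating $p$. The \emph{children}
of $u$ are the points $v$ with $p(v)=u$. There may be any number of them.

\emph{Graded formulas} are built from set variables by $\to$, $\bot$, $\mu$ and
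the operators $\Diamond_n$ for $n\ge1$. Here $\Diamond_n\psi$ holds at $u$ if
at least $n$ children of $u$ satisfy $\psi$. We regard graded formulas as
patterns, through
\[
  \Diamond_n\psi:=\exists y_1\cdots y_n.\,\Bigl(\bigwedge_{i<j}\neg\dfd{y_i\wedge y_j}
  \wedge\bigwedge_i p(y_i\wedge\psi)\Bigr).
\]
In this section $\Diamond$ is $\Diamond_1$, and $\Ds,\Bs$ are formed from it.
The truth of a graded formula at a node of a tree depends only on the subtree
at that node. A graded formula is \emph{valid} if it holds at the root of every
labelled tree. By unravelling, this is the usual notion. We assume three
published results.

\begin{itemize}[leftmargin=2.4em,itemsep=.25em]
\item[(G)] \emph{Completeness of the graded $\mu$-calculus} \cite{ESV}. Every
  valid graded formula is derivable from valid fixpoint-free graded formulas
  and Pre-fixpoint axioms, by modus ponens, substitution, monotonicity of the
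  modalities, and Knaster--Tarski. This extends Walukiewicz's theorem
  \cite{Wal00} for Kozen's system \cite{Kozen}.
\item[(E)] \emph{Expressive completeness} \cite{Wal02,JL}. For every MSO
  formula with only set variables free, there is a graded formula in those
  variables that holds at the root of a labelled tree exactly when the MSO
  formula is true in that tree.
\item[(C)] \emph{Composition} \cite{Shelah}. Fix $r$ and finitely many labels.
  The \emph{rank-$r$ type} of a labelled structure is its MSO theory up to
  quantifier rank $r$, where ``$p(x)$ is undefined'' also counts as atomic.
  There are finitely many types, each defined by one formula. The type of a
  disjoint union depends only on how many summands have each type. The type of
  a tree depends only on the labels of its root and on how many of the subtrees
  at the root's children have each type.
\end{itemize}
The axioms and rules in (G) are sound in general models. Hence
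\begin{equation}\label{eq:G}
  \text{every valid graded formula is total in every general model of }\Par.
\end{equation}

\subsection*{A substitute for truth}
\begin{lemma}\label{lem:truth}
Let $(M,\A)$ be a general model of $\Par$, and $\K$ a class of standard models
of $\Par$. Let $\rho\Vdash\alpha$ be a relation between valuations in $(M,\A)$
and MSO formulas, depending only on the values of the free variables of
$\alpha$. Suppose that:
\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3em]
\item $\rho\Vdash\alpha$ whenever $\alpha$ is true in all members of $\K$ under
  all valuations;
\item $\Vdash$ is ordinary truth on atoms, and commutes with $\to$ and $\bot$;
\item if $\rho\Vdash\exists x\,\alpha$, then $\rho[a/x]\Vdash\alpha$ for some
  $a\in M$;
\item $\{a\mid\rho[a/x]\Vdash\alpha\}$ is admissible.
\end{enumerate}
Then $(M,\A)$ is faithful to $\K$.
\end{lemma}

\begin{proof}
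The converse of (V3) follows from (V1) and (V2). So $\Vdash$ commutes with the
connectives and the first-order quantifiers. It also respects renaming of free
element variables, by (V1) applied to the laws of equality.

Let $\psi^\circ(y)$ be the usual translation of the pattern $\psi$ into MSO,
saying that $y$ belongs to $\psi$. All of its clauses are first-order except
\[
  (\mu X.\,\psi)^\circ(y):=
  \forall X\,\bigl(\forall z\,(\psi^\circ(z)\to z\in X)\to y\in X\bigr).
\]
We show by induction that
$\den\psi_\rho=\{a\mid\rho[a/y]\Vdash\psi^\circ(y)\}$ for fresh $y$. Only the
fixpoint case needs an argument. Let $\alpha(y):=(\mu X.\,\psi)^\circ(y)$ and
$L:=\{a\mid\rho[a/y]\Vdash\alpha(y)\}$. This set is admissible by (V4). The
formulas
\begin{align*}
  \forall z\,(z\in X\leftrightarrow\alpha(z))
     &\to\forall z\,(\psi^\circ(z)\to z\in X),\\
  \forall z\,(\psi^\circ(z)\to z\in X)
     &\to\forall z\,(\alpha(z)\to z\in X)
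\end{align*}
are true in all standard models, so (V1) applies to them. Read the first at
$\rho[L/X]$. By the induction hypothesis, it gives
$\den\psi_{\rho[L/X]}\subseteq L$. Read the second at $\rho[A/X]$, for an
admissible pre-fixpoint $A$. It gives $L\subseteq A$. So
$L=\den{\mu X.\,\psi}_\rho$.

If $\psi$ is total throughout $\K$, then (V1) applies to $\psi^\circ(y)$, and
$\psi$ is total in $(M,\A)$.
\end{proof}

\subsection*{Trees}
A \emph{general tree} is a general model of $\Par$ with a point $\varepsilon$
at which $p$ is undefined, such that the only admissible set containing
$\varepsilon$ and closed under children is $M$. Write $u\le v$ for
$u\in\Ds\{v\}$. This relation is reflexive, and it is transitive because
$v\in\Ds\{v'\}$ implies $\Ds\{v\}\subseteq\Ds\{v'\}$. Put
\[
  \One(X):=\Ds X\wedge\Bs\bigl((X\to\neg\Diamond\Ds X)\wedge\neg\Diamond_2\Ds X\bigr).
\]
In a tree, $\One(X)$ holds at the root exactly when $X$ is a singleton.

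\begin{lemma}\label{lem:order}
For every point $v$ of a general tree, $\varepsilon\le v$, no child $c$ of $v$
has $c\le v$, and each point has at most one child $c$ with $c\le v$.
Consequently $\varepsilon\in\One(\{v\})$.
\end{lemma}

\begin{proof}
The set $\{v\}\cup\Ds\Diamond\{v\}$ contains $v$ and is closed under
$\Diamond$. So $u\le v$ implies that $u=v$, or that $p(v)$ is defined and
$u\le p(v)$. The points $v$ with the three properties form an admissible set,
so we may use induction. For $v=\varepsilon$, the only $u\le v$ is
$\varepsilon$, which is not a child.

Suppose $v'=p(v)$ has the three properties. Then $\varepsilon\le v'\le v$. Let
$c$ be a child of $v$ with $c\le v$. If $c=v$, then $v'=v$. Otherwise
$v\le c\le v'$. In both cases $v$ is a child of $v'$ with $v\le v'$, which is
impossible. Next, let $c\ne c'$ be children of one point, with $c,c'\le v$.
They cannot both be $\le v'$, so we may assume $c=v$. Then $c'$ is a child of
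$v'$ with $c'\le v'$, again impossible.

For $X=\{v\}$, the pattern under $\Bs$ in $\One(X)$ therefore denotes $M$. Since
$\Bs M=M$ and $\varepsilon\le v$, the last claim follows.
\end{proof}

\begin{proposition}\label{prop:trees}
Every general tree is faithful to the class of trees.
\end{proposition}

\begin{proof}
Given an MSO formula $\alpha$, regard its free element variables as labels that
are singletons. By (E), choose a graded formula $\alpha^\flat$ in the same
variables that expresses $\alpha$ at the root of every such labelled tree.
Define
\[
  \rho\Vdash\alpha\ :\iff\ \varepsilon\in\den{\alpha^\flat}_\rho .
\]
We verify Lemma~\ref{lem:truth}. Condition (V4) holds because
$\alpha^\flat$ is a pattern.

Suppose a graded formula $\eta$ holds at the root of every tree in which
certain labels $x_1,\ldots,x_k$ are singletons. Then
$\bigwedge_j\One(x_j)\to\eta$ is valid. By \eqref{eq:G} and
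Lemma~\ref{lem:order}, $\eta$ holds at $\varepsilon$ in the general tree
whenever those labels are singletons. Call this principle \emph{transfer}. It
gives (V1) at once. Applied to $\neg\bot^\flat$ and
$(\alpha\to\beta)^\flat\leftrightarrow(\alpha^\flat\to\beta^\flat)$, it gives
the Boolean part of (V2). It also allows us to evaluate the three atoms as
$\Ds(x\wedge y)$, $\Ds(x\wedge X)$ and $\Ds(y\wedge\Diamond x)$. These have the
correct values, since $\varepsilon\in\Ds\{v\}$ for all $v$ and
$\Ds\varnothing=\varnothing$.

It remains to prove (V3). Let $\bar Z$ be the free variables of $\alpha$ other
than $x$. Write $\alpha^\flat(X)$ for $\alpha^\flat$ with a fresh set variable
$X$ in place of $x$. Graded formulas are expressible in MSO, so for some $r$
the rank-$r$ type of a tree with labels $X,\bar Z$ decides $\alpha^\flat(X)$ at
the root. Let $\tau,\tau'$ range over these types. By (E), each is defined by a
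graded formula, which we write $\tau(X)$. Again by (E), there are graded
formulas in $\bar Z$ with the following meanings at the root of a tree.
\begin{itemize}[leftmargin=3.4em,itemsep=.1em]
\item[$E_\tau$:] for some node $a$, the tree has type $\tau$ when $X=\{a\}$.
\item[$H_\tau$:] the tree has type $\tau$ when $X$ consists of the root.
\item[$J_{\tau,\tau'}$:] for every child $c$ of the root and every $X$
  contained in the subtree at $c$, if that subtree has type $\tau'$, then the
  whole tree has type $\tau$.
\end{itemize}
By these definitions, the following formulas are valid:
\begin{gather}
  X\wedge\neg\Diamond\Ds X\wedge H_\tau\to\tau(X),\label{eq:here}\\
  \neg X\wedge\neg\Diamond_2\Ds X\wedge J_{\tau,\tau'}\wedge
     \Diamond(\Ds X\wedge\tau'(X))\to\tau(X).\label{eq:there}
\end{gather}
Take fresh set variables $Y_\tau$, and put
\[
  \mathrm{Step}:=\bigwedge_\tau(H_\tau\to Y_\tau)\wedge
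  \bigwedge_{\tau,\tau'}(J_{\tau,\tau'}\wedge\Diamond Y_{\tau'}\to Y_\tau).
\]
We claim that the following is also valid:
\begin{equation}\label{eq:step}
  \Bs\mathrm{Step}\to(E_\tau\to Y_\tau).
\end{equation}
Take a tree satisfying $\mathrm{Step}$ everywhere, in which $X=\{a\}$ gives the
type $\tau$. We use induction on the depth of $a$, for all trees and types. If
$a$ is the root, then $H_\tau$ holds there, and so does $Y_\tau$. Otherwise let
$c$ be the child of the root whose subtree contains $a$, and let $\tau'$ be the
type of that subtree. By the induction hypothesis, $c\in Y_{\tau'}$. Suppose
another set $X'$, within the subtree at a child $c'$, also gives that subtree
the type $\tau'$. Then the subtrees at $c$ and $c'$ have the same type when $X$
is empty. So the labellings by $\{a\}$ and by $X'$ produce the same number of
child subtrees of each type. By (C), $X'$ also gives the whole tree the type
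$\tau$. Thus $J_{\tau,\tau'}$ holds at the root, and $\mathrm{Step}$ gives
$Y_\tau$. This proves the claim.

Return to the general tree, with $\bar Z$ valued by $\rho$. Define admissible
sets
\[
  R_\tau:=\{u\mid\text{for some }a,\ u\le a\text{ and }u\in\tau(\{a\})\}.
\]
When each $Y_\tau$ denotes $R_\tau$, the formula $\mathrm{Step}$ holds
everywhere. Indeed, if $u\in H_\tau$, then Lemma~\ref{lem:order} and
\eqref{eq:here}, with $X=\{u\}$, give $u\in R_\tau$. Suppose next that
$u\in J_{\tau,\tau'}$ has a child $c\in R_{\tau'}$, with witness $a$. Then
$u\le a$. By Lemma~\ref{lem:order}, $u\ne a$, and $c$ is the only child of $u$
that is $\le a$. So \eqref{eq:there}, with $X=\{a\}$, gives $u\in R_\tau$. Both
uses are justified by \eqref{eq:G}. By \eqref{eq:step}, we conclude that
$E_\tau$ denotes a subset of $R_\tau$.

Now suppose $\rho\Vdash\exists x\,\alpha$. By transfer, $\varepsilon\in E_\tau$
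for some $\tau$ such that $\tau(X)\to\alpha^\flat(X)$ is valid. Then
$\varepsilon\in R_\tau$, so $\varepsilon\in\tau(\{a\})$ for some $a$. By
\eqref{eq:G}, $\rho[a/x]\Vdash\alpha$.
\end{proof}

\subsection*{Connected models}
A general model of $\Par$ is \emph{connected} if its only nonempty admissible
set closed under $p$ and $p^{-1}$ is $M$.

\begin{proposition}\label{prop:connected}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Every connected general model of $\Par$ is faithful to the class of
  connected standard models.
\item For every MSO formula $\alpha$ with only set variables free, there is a
  pattern $\alpha^\#$ that denotes $M$ or $\varnothing$, according as $\alpha$
  is true or false, in every connected standard model.
\end{enumerate}
\end{proposition}

\begin{proof}
We first turn a connected general model into a general tree. Write
$u\preceq v$ if $u$ lies in the least admissible set containing $v$ and closed
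under $p^{-1}$. This is a preorder. By the fixpoint equation, $u\preceq v$ iff
$u=v$, or $p(u)$ is defined and $p(u)\preceq v$. We define a root $a$, a parent
function $q$, and two labels $B$ and $R$.

\emph{Case 1: for some $a$, either $p(a)$ is undefined or $p(a)\preceq a$.}
Let $q$ be $p$ with its value at $a$ removed. Put $B:=p(\{a\})$ and
$R:=\varnothing$. The set $\{u\mid u\preceq a\}$ is closed under $p^{-1}$. It
is closed under $p$ by the fixpoint equation and the choice of $a$. So it is
$M$. A set containing $a$ and closed under $q^{-1}$ is closed under $p^{-1}$.
Hence $(M,q)$ is a general tree with root $a$.

\emph{Case 2: $p$ is total, and $p(u)\not\preceq u$ for all $u$.} Choose any
$a$. Put $B:=\varnothing$, and let $R$ be the least admissible set containing
$a$ and closed under $p$. By induction, $a\preceq u$ for all $u\in R$. In
particular $a\notin p(R)$.

Any $u,v\in R$ are comparable. Otherwise
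$\{t\mid t\preceq u,\ t\not\preceq v\}$ contains $u$ and is closed under
$p^{-1}$, so it contains $a$, although $a\preceq v$. It follows that $p$ is
injective on $R$. For if $u\preceq v$ and $u\ne v$, then $p(u)\preceq v$, so
$p(u)\ne p(v)$.

Thus each $u\in R\setminus\{a\}$ has exactly one $p$-preimage in $R$. Call it
$q(u)$. For $u\notin R$, put $q(u):=p(u)$. Let $T$ be the least admissible set
containing $a$ and closed under $q^{-1}$. The set $T\cap R$ contains $a$ and is
closed under $p$, so $R\subseteq T$. For $u\notin R$, the fixpoint equation
gives $u\in T$ iff $p(u)\in T$. Hence $T$ is closed under $p$ and $p^{-1}$, and
$T=M$. Again $(M,q)$ is a general tree with root $a$.

In both cases $q,B,R$ are defined by patterns from $a$. Conversely, $p(u)=v$
holds exactly when
\[
  (u\notin R\wedge q(u)=v)\ \vee\ (u,v\in R\wedge q(v)=u)\ \vee\
  (u\text{ is the root}\wedge v\in B).
\]
Let a prime denote translation by this formula.

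(i) Let $\psi$ be total in all connected standard models. Let $\chi$ be a
pattern that denotes $M$ if $p$ is a partial function and the model is
connected, and $\varnothing$ otherwise. Then $\chi'\to\psi'$ is total in every
tree, for all labels $B,R$. By Proposition~\ref{prop:trees}, it is total in
$(M,q)$. With our $B$ and $R$, the patterns $\chi'$ and $\psi'$ denote what
$\chi$ and $\psi$ denote in $(M,p)$. So $\psi$ is total.

(ii) Let $\alpha^\#$ say that there is a point $a$, chosen as in the applicable
case, at which the graded formula $(\alpha')^\flat$ holds for the resulting
$q,B,R$.
\end{proof}

\subsection*{Arbitrary models}
\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Let $(M,\A)$ be a general model of $\Par$. Let $K(u)$ be the least admissible
set containing $u$ and closed under $p$ and $p^{-1}$. If $v\in K(u)$, then
$K(v)\subseteq K(u)$. In particular $K(v)=K(p(v))$ whenever $p(v)$ is defined.
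So $\{v\mid u\in K(v)\}$ is admissible, contains $u$, and is closed under $p$
and $p^{-1}$. It therefore contains $K(u)$. The sets $K(u)$ thus partition $M$.
We call them \emph{components}. Each is a connected general model.

Fix a valuation $\rho$, a finite list $\bar Z$ of variables, and $r\ge2$.
Regard the values of $\bar Z$ as labels, and restrict them to each component.
Let $\tau$ range over the rank-$r$ types of connected standard models with
these labels. By Proposition~\ref{prop:connected}, each component satisfies
exactly one of the patterns $\tau^\#$. Call that $\tau$ its type. Faithfulness,
applied to $\tau^\#\to\chi$, gives the following principle.
\begin{itemize}[leftmargin=2.4em]
\item[$(*)$] If a pattern $\chi$ holds throughout every connected standard
  model of type $\tau$, then it holds throughout every component of type $\tau$.
\end{itemize}
A \emph{replica} of $\rho$ at $(r,\bar Z)$ is a labelled standard model obtained
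as a disjoint union, with one connected summand $K'$ for each component $K$,
of the same type as $K$. By (C), all replicas at $(r,\bar Z)$ have the same
rank-$r$ type. By $(*)$, a replica at a larger rank and a longer list is also a
replica at $(r,\bar Z)$. Types of rank at least two record whether a label is
empty or a singleton. So, by $(*)$, element variables are singletons in every
replica.

Define $\rho\Vdash\alpha$ to mean that $\alpha$ is true in the replicas at
$(r,\bar Z)$, where $\bar Z$ includes the free variables of $\alpha$ and $r$ is
large enough for the type to decide $\alpha$. The preceding remarks show that
the choice of $r$ and $\bar Z$ does not matter. We verify
Lemma~\ref{lem:truth}. Condition (V1) and the Boolean part of (V2) are
immediate. Each atom says that some component has a first-order property of
rank at most two in the labels, so $(*)$ gives the rest of (V2).

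For (V3), let $\bar Z$ list the free variables of $\alpha$ other than $x$, and
let $r$ be large enough for $\alpha$ with the labels $\bar Z,x$. Suppose
$\rho\Vdash\exists x\,\alpha$. Take a replica at $(r',\bar Z)$, with $r'$ large,
and a witness $a'$ in a summand $K'$. Let $\tau$ be the rank-$r$ type of $K'$
with the extra label $\{a'\}$. For large $r'$, the type of $K'$ implies that
some singleton label gives the type $\tau$. By $(*)$, the pattern
$\exists x.\,\tau^\#$ holds in $K$. Let $a\in K$ be a witness. In the other
components the new label is empty, and by $(*)$ their new types agree with
those of the corresponding summands. So our replica, labelled with $\{a'\}$, is
a replica of $\rho[a/x]$ at $(r,\bar Zx)$. Hence $\rho[a/x]\Vdash\alpha$.

For (V4), keep $r$ and $\bar Z$. Suppose that $K(a)$ labelled with $\{a\}$ and
$K(b)$ labelled with $\{b\}$ have the same type. By $(*)$, they also have the
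same type when the extra label is empty. So the replicas of $\rho[a/x]$ and
$\rho[b/x]$ have the same number of summands of each type, and by (C) they
agree on $\alpha$. Thus $\{a\mid\rho[a/x]\Vdash\alpha\}$ is a finite union of
sets of the form
\[
  \{a\mid K(a)\text{, labelled with }\{a\}\text{, satisfies }\tau^\#\}.
\]
Each of these is admissible, as one sees by relativizing $\tau^\#$ to the
pattern that defines $K(x)$.
\end{proof}

\subsection*{Tree-like theories}
\begin{definition}\label{def:treelike}
A theory $\Theta$ is \emph{tree-like} if it is finite, contains $\dfd x$, has
no free set variables, and has the following property. There are fixed patterns
that define, in every general model of $\Theta$, a partial function $p$ and
sets $L_1,\ldots,L_k$. Every symbol of positive arity is in turn defined, in
all these models, by a fixed pattern over $p$, $\dfd\cdot$, the $L_j$ and the
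constants.
\end{definition}

By Corollary~\ref{cor:def}, the last property amounts to the derivability of
the corresponding statements from $\Theta$. Adding finitely many axioms without
free set variables keeps a theory tree-like.

\begin{corollary}[standard completeness]\label{cor:standard}
If $\Theta$ is tree-like, then $\Theta\vdash\varphi$ iff $\Theta\vDash\varphi$,
for every pattern $\varphi$.
\end{corollary}

\begin{proof}
Suppose $\Theta\vDash\varphi$. Let $\theta$ be the universal closure of
$\bigwedge\Theta$, and let a star denote the replacement of symbols by their
definitions. In any standard model of $\Par$ with additional constants $L_j$,
these definitions produce a standard $\Sigma$-model. So
$\tot{\theta^*}\to\varphi^*$ is total there.

Now take a general model $M$ of $\Theta$. With $p$ and the $L_j$, it becomes a
general model of $\Par$. By Theorem~\ref{thm:faithful},
$\tot{\theta^*}\to\varphi^*$ is total in that model, where the starred patterns
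denote what $\theta$ and $\varphi$ denote in $M$. So $\Theta\gen\varphi$, and
Corollary~\ref{cor:def} gives $\Theta\vdash\varphi$. The converse is soundness.
\end{proof}

For example, present the configurations of a pushdown system as terms, with one
unary constructor for each stack letter and control state. Define the
transition symbol by an axiom listing the rules. This theory is tree-like, with
$p$ removing the outermost constructor. So $\HH$ derives every true property of
the system that a pattern can state.

%% ================================================================
\section{Restricting the fixpoints: no effective complete system}\label{sec:acon}

A fixpoint $\mu X.\,\varphi$ is \emph{aconjunctive} if no conjunction within
$\varphi$ has $X$ free in two conjuncts \cite[Rem.~29]{CR26}. This certainly
holds when $X$ occurs once.

We first fix a coding of arithmetic in directed graphs. In the hereditarily
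finite sets $(V_\omega,\in)$, first-order formulas $\mathrm{Num}$,
$\mathrm{Zero}$, $\mathrm{Succ}$, $\mathrm{Add}$ and $\mathrm{Mult}$ define the
natural numbers and the graphs of their operations. Let $Q$ be the sentence
saying that these formulas define operations on $\mathrm{Num}$ that satisfy
Robinson's axioms. Let $\mathrm{Reach}$ say that every number lies in the least
set containing zero and closed under successor. A graph satisfying $Q$ and
$\mathrm{Reach}$ defines a copy of $\mathbb N$, and $(V_\omega,\in)$ is such a
graph. Hence an arithmetical sentence $\beta$, read through these formulas, is
true exactly when
\begin{equation}\label{eq:arith}
  Q\wedge\mathrm{Reach}\to\beta
\end{equation}
holds in all directed graphs.

\begin{theorem}\label{thm:acon}
Let $\Sigma$ have a symbol of positive arity. True arithmetic many-one reduces
to the validity of basic patterns with one occurrence of $\mu$, whose variable
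occurs once. In particular, no sound calculus with a recursively enumerable
proof relation is weakly complete for the aconjunctive fragment.
\end{theorem}

\begin{proof}
We use the spy-point technique of \cite{BS}, with the notation of
Section~\ref{sec:missing}. Put
\[
  \mathrm{Spy}:=z\wedge\Diamond z\wedge\Box\Diamond z,\qquad
  @_x\psi:=\Diamond(z\wedge\Diamond(x\wedge\psi)),\qquad
  \exists^Dx.\,\psi:=\exists x.\,(@_x\neg z\wedge\psi).
\]
Suppose $\mathrm{Spy}$ holds at a point $w$ of a standard model. Let $C$ be the
set of successors of $w$, and $D:=C\setminus\{w\}$. Then $z$ names $w$, we have
$w\in C$, and every point of $C$ has an edge to $w$. So at each point of $C$,
the pattern $@_x\psi$ says that $x$ names a point of $C$ at which $\psi$ holds.

Translate first-order formulas about graphs by sending $x=y$ to $@_xy$, the
edge relation to $@_x\Diamond y$, and $\exists$ to $\exists^D$. At each point of
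$C$, the translation of a formula with parameters in $D$ has the truth value
that the formula has in $(D,\edge)$. Using translated formulas, put
\[
  G:=\mu X.\,\exists^Dx.\,\Bigl(x\wedge\bigl(\mathrm{Zero}(x)\vee
     \exists^Dy.\,(\mathrm{Succ}(y,x)\wedge @_yX)\bigr)\Bigr).
\]
Within $C$, the value of the body depends only on $X\cap C$. By induction on
the stages of the fixpoint, $G$ meets $C$ in the least subset of $D$ containing
the zeros and closed under $\mathrm{Succ}$. So
$\neg\exists^Dx.\,(\mathrm{Num}(x)\wedge\neg @_xG)$ expresses
$\mathrm{Reach}$.

Let $\Phi_\beta$ be the pattern saying that $\mathrm{Spy}$ implies the
translation of \eqref{eq:arith}. If $\beta$ is true, then $\Phi_\beta$ is valid.
If $\beta$ is false, add to $(V_\omega,\in)$ a point $w$ with edges to and from
every point, itself included. In the model of this graph, $\Phi_\beta$ fails at
$w$ when $z$ names $w$.
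\end{proof}

One unary symbol thus suffices, and so does the single binary symbol of
applicative matching logic. This answers all three parts of
\cite[Open Problem~5]{CR26}. In $G$ the variable $X$ lies only under $\exists$,
$\Diamond$, $\wedge$ and $\vee$. So the result does not depend on how
aconjunctivity is extended to universal quantifiers.

%% ================================================================
\section{The boundary}\label{sec:boundary}

Let $\Omega$ be a finite set of symbols. The theory $\Fun(\Omega)$ of
\emph{function symbols} consists of $\dfd x$ and the axioms
$\exists y.\,\tot{f(\bar x)\leftrightarrow y}$ for $f\in\Omega$. When $\Omega$
contains a constant, the theory $\Init(\Omega)$ of \emph{free constructors}
adds
\begin{gather*}
  \neg(f(\bar x)\wedge g(\bar y))\quad(f\ne g),\qquad
  f(\bar x)\wedge f(\bar y)\to f(x_1\wedge y_1,\ldots,x_n\wedge y_n),\\
  \mu X.\,\bigvee_{f\in\Omega}f(X,\ldots,X).
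\end{gather*}
These are the usual axioms of no confusion and no junk. In a standard model
they force the term algebra. The signature consists of $\Omega$, definedness,
and any further constants, which serve as uninterpreted unary predicates.

\begin{theorem}[dichotomy]\label{thm:dichotomy}
Let $\Theta$ be $\Fun(\Omega)$ or $\Init(\Omega)$. The following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every finite $\Gamma$ without free set variables and every $\varphi$,
  we have $\Theta\cup\Gamma\vdash\varphi$ iff $\Theta\cup\Gamma\vDash\varphi$.
\item The set of patterns $\varphi$ over $\Omega$ and definedness with
  $\Theta\vDash\varphi$ is recursively enumerable.
\item Every symbol of $\Omega$ has arity at most one and, in the case of
  $\Fun(\Omega)$, at most one symbol has arity one.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i). We show that $\Theta$ is tree-like and apply
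Corollary~\ref{cor:standard}. For $\Fun(\Omega)$, let $p$ be the unary
function, or the empty function if there is none. For $\Init(\Omega)$, let
$p(u)=v$ mean that $u=f(v)$ for some unary $f\in\Omega$. This is a partial
function by no confusion. Put $L_f:=f(\top)$. Then $f(v)$ is the point
$u\in L_f$ with $p(u)=v$.

(i)$\Rightarrow$(ii). Enumerate derivations.

(ii)$\Rightarrow$(iii). Suppose (iii) fails. We reduce true arithmetic to the
consequences of $\Theta$.

For $\Fun(\Omega)$, it suffices to define a graph in each model so that every
nonempty graph is obtained from some model. Then \eqref{eq:arith}, which is
expressible with definedness, is a consequence of $\Theta$ exactly when $\beta$
is true. Given two unary symbols $f$ and $g$, take as vertices the points with
$f(u)=u$. Draw an edge from $u$ to $v$ if some non-vertex $t$ has $f(t)=u$ and
$g(t)=v$. Given a symbol $f$ of arity at least two, take a free element
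variable $c$, and let the vertices be the points other than $c$. Draw an edge
from $u$ to $v$ if $f(u,v,\ldots,v)=c$. In both cases every nonempty graph
occurs.

For $\Init(\Omega)$, let $f$ have arity at least two, and let $c\in\Omega$ be a
constant. In the term algebra, $\dm{u,v}:=f(u,v,\ldots,v)$ is an injective
pairing, so triples can be coded by points. Take $c$ as zero and
$Su:=\dm{u,c}$ as successor. The numerals form the least set containing $c$ and
closed under $S$. Addition is the least set of codes that contains $(u,c,u)$
for each numeral $u$, and contains $(u,Sv,St)$ whenever it contains $(u,v,t)$.
Multiplication is the least set that contains $(u,c,c)$ for each numeral $u$,
and contains $(u,Sv,t+u)$ whenever it contains $(u,v,t)$. All three sets are
defined by patterns. So each arithmetical sentence translates effectively into
a pattern that follows from $\Theta$ exactly when the sentence is true.
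\end{proof}

\begin{remark}[finiteness is needed]
Over $\Init(\{0,s\})$ with a further constant $d$, the axioms $\dfd d$ and
$\neg(d\wedge s^n(0))$, for $n\in\mathbb N$, have no standard model. Every
finite subset has one, so they do not derive $\bot$. Thus (i) cannot be
extended to infinite $\Gamma$.
\end{remark}

The table collects the results.

\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Setting} & \textbf{General models} & \textbf{Standard models}\\
\midrule
basic, system $\HH$ & incomplete (Theorem~\ref{thm:missing})
  & incomplete (Theorem~\ref{thm:acon})\\
basic, system $\HH^+$ & complete (Theorem~\ref{thm:henkin})
  & incomplete (Theorem~\ref{thm:acon})\\
with definedness, system $\HH$ & complete (Corollary~\ref{cor:def})
  & incomplete (Theorem~\ref{thm:dichotomy})\\
tree-like theories, system $\HH$ & complete (Corollary~\ref{cor:def})
  & complete (Corollary~\ref{cor:standard})\\
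\bottomrule
\end{tabular}
\end{center}

%% ================================================================
\section{Conclusions and open problems}\label{sec:conclusions}

Without fixpoints, the basic patterns derivable in $\HH$, those derivable with
definedness, and the valid ones coincide \cite{CR26}. With fixpoints and a
symbol of positive arity, they separate. On basic patterns,
\[
  \{\varphi\mid\ \vdash\varphi\}\ \subsetneq\
  \{\varphi\mid\ \vdash^+\varphi\}\ \subsetneq\
  \{\varphi\mid\{\dfd x\}\vdash\varphi\}\ \subsetneq\
  \{\varphi\mid\ \vDash\varphi\},
\]
by Theorems~\ref{thm:missing}, \ref{thm:noncons} and~\ref{thm:acon}. The three
gaps have different causes. The first is a missing axiom about element
variables. The second is a shortage of sets on which to perform induction. Only
the third is arithmetical, and it disappears over tree-like theories.

\subsection*{Open problems}
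Theorem~\ref{thm:dichotomy} classifies two families of theories. We do not have
a classification of all finite theories. The first two problems below are the
next cases.
\begin{enumerate}[leftmargin=1.9em,itemsep=.3em]
\item \emph{Bounded treewidth.} Corollary~\ref{cor:standard} needs the tree to
  be definable. Is $\HH$ complete for every finite theory, with definedness and
  without free set variables, that proves a bound on treewidth, say through the
  existence of small balanced separators?
\item \emph{Linear orders.} Is $\HH$ complete for the theory of a linear order
  with unary predicates? A dense order has no successor structure on which to
  run Proposition~\ref{prop:trees}.
\item \emph{The basic theorems of definedness.} Is there a natural
  axiomatization, within the basic language, of the basic patterns derivable
  from $\dfd x$? By Theorem~\ref{thm:noncons}, it must be unsound for some
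  general models.
\end{enumerate}

\end{document}
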